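\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Eb{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Gb{\mathbb{G}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\alstar{\alpha^{\star}}
\newcommand\alfm{\alpha^{\mathrm{FM}}}
\newcommand\alsm{\alpha^{\mathrm{SM}}}
\newcommand\dd{\,\mathrm{d}}

\title[A short proof of the second moment bound]
{A short proof of the second moment bound\\ for independent sets in random regular graphs}
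\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerencs\'er and Harangi proved that, for every degree $d\ge3$, the first and second moment bounds on the independence ratio of a random $d$-regular graph differ by at most $\frac{4\sqrt2}{e}(\log d)^{1/2}d^{-3/2}$. Their proof combines a delicate study of local maxima with a computer verification of all degrees up to two million.

We give a short proof of the same theorem, with the same constant and for all degrees. Taylor's formula reduces the second moment condition to the statement that a parabola lies above one fixed concave function. A scaling property of this function leaves only ten explicit numerical inequalities, which can be checked on a pocket calculator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $d\ge3$ and let $\Gb_{N,d}$ be a uniformly chosen simple $d$-regular graph on $N$ vertices. By a theorem of Bayati, Gamarnik and Tetali \cite{BGT}, its independence ratio converges in probability to a constant $\alstar_d$. The first moment method of Bollob\'as \cite{Bol} gives $\alstar_d\le\alfm_d$, where $\alfm_d$ is the only root in $(0,1/2)$ of
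\[
\varphi_d(\al)=h(\al)+\frac d2\,h(1-2\al)-(d-1)\,h(1-\al),\qquad h(t)=-t\log t .
\]

Frieze and {\L}uczak \cite{Fri,FL} showed that this upper bound is correct up to $o(1/d)$, and Ding, Sly and Sun \cite{DSS} determined $\alstar_d$ exactly for sufficiently large $d$. The second moment of the hard-core model on $\Gb_{N,d}$ was also studied for large $d$ by Bhatnagar, Sly and Tetali \cite{BST}. Gerencs\'er and Harangi \cite{GH} obtained an estimate that holds for every degree, and their estimate is the subject of this paper.

\subsection{The bounds}
For $0\le\be\le\al<1/2$ put
\[
\de=\al-\be,\qquad \ka=\tfrac12-\al,\qquad R=\sqrt{\ka^2+\de^2},\qquad \ga=R-\ka,
\]
and define
\begin{equation}\label{eq:f}
\begin{split}
f_{d,\al}(\be)={}&\frac d2\Big(2h(\be)+2h(\ga)+4h(\de-\ga)+h(1-2\al-2\de+2\ga)\Big)\\
&-(d-1)\Big(h(\be)+2h(\de)+h(1-2\al+\be)\Big).
\end{split}
\end{equation}
The \emph{second moment condition} is
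\begin{equation}\label{eq:cond}
f_{d,\al}(\be)\le f_{d,\al}(\al^2)\quad\text{for all }\be\in[0,\al],
\end{equation}
and $\alsm_d$ is the supremum of those $\al\in(0,1/2)$ that satisfy it. We prove the following two results, which are Theorems 1.1 and 1.3 of \cite{GH}.

\begin{theorem}\label{thm:sm}
If \eqref{eq:cond} holds, then the independence ratio of $\Gb_{N,d}$ is at least $\al-o(1)$ with probability $1-o(1)$ as $N\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $d\ge3$,
\[
\alfm_d-\eps_d\le\alsm_d\le\alstar_d\le\alfm_d,
\qquad\text{where }\ \eps_d=\frac{4\sqrt2}{e}\,\frac{(\log d)^{1/2}}{d^{3/2}} .
\]
\end{theorem}

Theorem~\ref{thm:sm} and the last two inequalities of Theorem~\ref{thm:main} follow from standard arguments. The difficulty is the first inequality. In \cite{GH} it is proved by counting the local maxima of $f_{d,\al}$, locating the second one, and comparing its height with a fine expansion of $\alfm_d$. This works for $d>2\cdot10^6$, and each smaller degree is verified by computer. The closest earlier result is due to Dani and Moore \cite{DM}. They proved the analogous estimate for Erd\H os--R\'enyi graphs, with any constant larger than $4\sqrt2/e$ and for sufficiently large average degree, also by locating two local maxima.

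\subsection{Our approach}
We divide $f_{d,\al}(\be)-f_{d,\al}(\al^2)$ by $(\be-\al^2)^2$. Dividing an entropy by a squared distance is an old device, familiar from the Kearns--Saul inequality \cite{KS,BK}. Here it shows that \eqref{eq:cond} holds as soon as a certain parabola lies above a concave function $Q$ that depends on neither $d$ nor $\al$. Such a statement is certified by a single tangent line, and a scaling lemma extends one certificate to a whole interval of densities.

No local maximum has to be counted or located, no expansion of $\alfm_d$ is needed, and no degree is checked individually. Some numerical work remains: apart from a few constants, it consists of the ten comparisons in Table~\ref{tab}. The formulas for $f_{d,\al}$ and its derivatives, and the use of $\varphi_d(\al)/\al$, are taken from \cite{GH}, but we derive everything we need. The only outside tools are the existence of $\alstar_d$ and two standard facts about the configuration model, stated in Section~\ref{sec:counting}.

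\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:counting} contains the probabilistic part, including Theorem~\ref{thm:sm}.
\item Section~\ref{sec:estimates} introduces $Q$, and Section~\ref{sec:reduction} relates it to condition \eqref{eq:cond}.
\item Section~\ref{sec:fm} bounds the coefficients of the parabola at $\al=\alfm_d-\eps_d$.
\item Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{Counting independent sets}\label{sec:counting}

We work in the configuration model, that is, with a uniform pairing of $Nd$ half-edges. Two facts are quoted from \cite{Wor}. First, for fixed $d$ the resulting multigraph is simple with probability bounded away from $0$, and conditioned on this it is $\Gb_{N,d}$. So events of probability $1-o(1)$ transfer to $\Gb_{N,d}$. Second, if a function $X$ of the pairing changes by at most $c$ whenever two pairs are switched, then \cite[Theorem 2.19]{Wor}
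\begin{equation}\label{eq:azuma}
\Pb\big(|X-\Eb X|\ge t\big)\le2\exp\big(-t^2/(dNc^2)\big).
\end{equation}

Consider vertex labelings with a fixed finite set of labels, in which $N_i$ vertices get label $i$ and $M_{ij}=M_{ji}$ directed edges go from label $i$ to label $j$. Here $\sum_jM_{ij}=dN_i$ and each $M_{ii}$ is even. The expected number of such labelings is
\[
\frac{N!}{\prod_iN_i!}\cdot\frac{\prod_i(dN_i)!}{\prod_{i,j}M_{ij}!}\cdot
\frac{\prod_{i<j}M_{ij}!\,\prod_i(M_{ii}-1)!!}{(Nd-1)!!}.
\]
By Stirling's formula this equals $N^{O(1)}e^{N\Sigma}$, uniformly in the data, where
\[
\Sigma=\frac d2\sum_{i,j}h\Big(\frac{M_{ij}}{Nd}\Big)-(d-1)\sum_ih\Big(\frac{N_i}{N}\Big).
\]

For an independent set of density $\al$, the edge frequencies are $\al,\al,1-2\al$, so $\Sigma=\varphi_d(\al)$. Let $Z$ be the number of independent sets of size $\lfloor\al N\rfloor$. Then $\Eb Z=\exp(N\varphi_d(\al)+o(N))$. Since $\varphi_d<0$ on $(\alfm_d,1/2)$ by Claim~\ref{cl:fm} below, Markov's inequality gives $\alstar_d\le\alfm_d$.

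A pair of independent sets of density $\al$ with intersection density $\be$ is a labeling by $00,01,10,11$. Let $\ga$ be the frequency of the edge type $(10,01)$, for the moment a free parameter. The nonzero edge frequencies are $\be$ (twice), $\ga$ (twice), $\de-\ga$ (four times) and $1-2\al-2\de+2\ga$. Hence $\Sigma$ is the right-hand side of \eqref{eq:f}. It is concave in $\ga$, and stationary when
\begin{equation}\label{eq:stat}
(\de-\ga)^2=\ga(1-2\al-2\de+2\ga),\quad\text{that is,}\quad \ga=R-\ka=\frac{\de^2}{\ka+R}.
\end{equation}
So $f_{d,\al}(\be)$ is the maximum of $\Sigma$ over $\ga$. At $\be=\al$ we have $\ga=0$, and the two labelings coincide. At $\be=\al^2$ we have $\ka+R=(1-\al)^2$ and $\ga=\al^2$, and the frequencies form a product distribution. Therefore
\begin{equation}\label{eq:values}
f_{d,\al}(\al)=\varphi_d(\al)\qquad\text{and}\qquad f_{d,\al}(\al^2)=2\varphi_d(\al).
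\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sm}]
There are $O(N^2)$ possible pairs $(\be,\ga)$, and $f_{d,\al}(\be)$ is continuous in $(\al,\be)$. So \eqref{eq:cond} and \eqref{eq:values} give $\Eb Z^2\le\exp(2N\varphi_d(\al)+o(N))$, and hence
\[
\Pb(Z>0)\ge(\Eb Z)^2/\Eb Z^2\ge e^{-o(N)}.
\]
Following Frieze \cite{Fri}, we finish by concentration. The independence number $X$ satisfies \eqref{eq:azuma} with $c=2$. For fixed $\eta>0$, a deviation of $\eta N$ has exponentially small probability, so $\Eb X\ge\lfloor\al N\rfloor-\eta N$ for large $N$. Using \eqref{eq:azuma} once more, $X\ge(\al-3\eta)N$ with probability $1-o(1)$.
\end{proof}

\begin{remark}
The local improvements of \cite{GH} start from a stronger form of Theorem~\ref{thm:sm}, deduced there from \cite{BBS}. It says that, under \eqref{eq:cond}, some labeling of $\Gb_{N,d}$ has nearly the local statistics of the Markovian independent set of density $\al$ on the $d$-regular tree. We do not use this, but the usual planting argument (compare \cite{BST,BBS}) obtains it from the proof above.

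Indeed, fix a radius, and let $\Delta(S)$ be the total variation distance between the statistics of the balls labeled by a vertex set $S$ and those of the Markov chain. Condition on a given set $S$ of size $\lfloor\al N\rfloor$ being independent, and expose the balls around two random vertices edge by edge. A half-edge outside $S$ is paired into $S$ with probability $\al/(1-\al)+o(1)$, as in the chain, and with probability $1-o(1)$ no vertex is met twice. By Chebyshev's inequality, $\Delta(S)\le\eta$ with conditional probability $1-o(1)$. So the number $Z'\le Z$ of counted sets with $\Delta\le\eta$ has $\Eb Z'\sim\Eb Z$, and $\Pb(Z'>0)\ge e^{-o(N)}$. Now apply \eqref{eq:azuma} to $X=N\min_S\Delta(S)$, with the minimum over all vertex sets.
\end{remark}

\section{Estimates}\label{sec:estimates}

For $s>0$ let
\[
Q(s)=\int_0^1\frac{2\tau s}{1-\tau+\tau s}\dd\tau .
\]
The integrand is concave in $s$, so $Q$ is concave. We have $Q(1)=1$ and $Q'(1)=1/3$, while for $s\ne1$
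\begin{equation}\label{eq:Q}
Q(s)=2s\,\frac{\log(1/s)-1+s}{(1-s)^2},\qquad
Q'(s)=2\,\frac{(1+s)\log(1/s)-2(1-s)}{(1-s)^3}.
\end{equation}
Write $M(s)=Q(s)/s$. Integrating the $\tau$-derivative of $\tau^3/(1-\tau+\tau s)$ over $[0,1]$ gives the identity below, and the inequality is Jensen's for the density $3\tau^2$:
\begin{equation}\label{eq:M}
M'(s)+\frac2s=\int_0^1\frac{4\tau^2}{1-\tau+\tau s}\dd\tau\ \ge\ \frac{16}{3(1+3s)} .
\end{equation}

\begin{definition}
A triple $(W,a,b)$ is \emph{admissible} if $W+as+bs^2\ge Q(s)$ for all $s>0$.
\end{definition}

Increasing any entry preserves admissibility.

\begin{claim}\label{cl:tangent}
Let $\mu>0$.
\begin{enumerate}
\item[(a)] The triple $(2\mu,Q'(\mu),0)$ is admissible.
\item[(b)] For any $a$ and any $b>0$, the triple $(W,a,b)$ is admissible if
\begin{equation}\label{eq:W}
W=Q(\mu)-\mu Q'(\mu)+\frac{(Q'(\mu)-a)^2}{4b}.
\end{equation}
\end{enumerate}
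\end{claim}

\begin{proof}
The function $Q$ lies below its tangent at $\mu$. For (a), note that $Q(\mu)-\mu Q'(\mu)=-\mu^2M'(\mu)\le2\mu$ by \eqref{eq:M}. For (b), complete the square.
\end{proof}

\begin{lemma}[Scaling]\label{lem:scaling}
Let $(W,a,b)$ be admissible, with $W>0$ and $b(2+3W)\le10$. Then $(\theta W,\,a-2\log\theta,\,b)$ is admissible for every $0<\theta\le1$.
\end{lemma}

\begin{proof}
We know that $W/s+a+bs\ge M(s)$, and we must show that $W/s$ may be replaced by $\theta W/s-2\log\theta$. If $s\ge W/2$, this is clear from $(1-\theta)W/s\le2(1-\theta)\le-2\log\theta$.

Let $s<W/2$. The inequality $z\ge1+\log z$ gives $\theta W/s-2\log\theta\ge2+2\log\frac W{2s}$, so it suffices to show that
\[
2+2\log(W/2)+a\ \ge\ M(s)+2\log s-bs .
\]
This holds at $s=W/2$ by admissibility. The right-hand side is increasing on $(0,W/2]$, because by \eqref{eq:M} its derivative there is at least $\frac{32}{3(2+3W)}-b>0$.
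\end{proof}

\section{The second moment condition}\label{sec:reduction}

Given $\al\in(0,1/2)$, we write
\[
\la=\frac{\al}{1-\al},\qquad \sigma=\al(1-\al),\qquad L=\log\frac1\al=\log\Big(1+\frac1\la\Big),
\]
and we define
\begin{align}
A&=\int_0^1\frac{\tau(1-\tau)}{(\la+\tau)^2}\dd\tau=(1+2\la)L-2,\notag\\
b(\al)&=\int_0^1\frac{\tau^2(1-\tau)}{(\la+\tau)^3}\dd\tau=(1+3\la)L-\frac{5+\al}2,\label{eq:b}\\
B&=\frac{d\sigma^2}{2(1-2\al)^2}=\frac{d\la^2}{2(1-\la^2)^2}.\notag
\end{align}

\begin{lemma}\label{lem:reduction}
If $\big(\varphi_d(\al)/\sigma,\ A-B,\ b(\al)\big)$ is admissible, then \eqref{eq:cond} holds.
\end{lemma}

\begin{proof}
Write $f=f_{d,\al}$. By \eqref{eq:stat}, we may hold $\ga$ fixed when differentiating \eqref{eq:f}. Simplifying with \eqref{eq:stat}, we get for $0<\be<\al$
\begin{align*}
f'(\be)&=2\log\de-\log\be-d\log(\ka+R)+(d-1)\log(1-\al-\de),\\
f''(\be)&=-\frac1\be-\frac2\de+u(\de),\qquad\text{where }\ u(\de)=\frac{d\,\de}{R(\ka+R)}+\frac{d-1}{1-\al-\de}.
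\end{align*}
At $\be=\al^2$ we have $\de=\sigma$ and $\ka+R=1-\al-\de=(1-\al)^2$, so $f'(\al^2)=0$. Since $R\ge\ka$ increases with $\de$, and $1-\al-\de\ge2\ka$, we also have
\begin{equation}\label{eq:u}
u'(\de)\le\frac d{2\ka^2}+\frac{d-1}{4\ka^2}\le\frac{6B}{\sigma^2}\qquad(0\le\de\le\al).
\end{equation}

Put $\be=\al^2+\rho\sigma$ with $-\la<\rho\le1$, so that $\be=\sigma(\la+\rho)$ and $\de=\sigma(1-\rho)$. Taylor's formula at $\al^2$ reads $f(\be)-f(\al^2)=\sigma\rho^2K(\rho)$, where
\[
K(\rho)=\int_0^1(1-\tau)\Big(-\frac1{\la+\tau\rho}-\frac2{1-\tau\rho}+\sigma u\big(\sigma(1-\tau\rho)\big)\Big)\dd\tau .
\]
(The case $\rho=1$ follows by dominated convergence.) By \eqref{eq:values}, $K(1)=-\varphi_d(\al)/\sigma$. Now let $s=1-\rho>0$, and compare each of the three terms with its value at $\rho=1$:
\begin{align*}
\frac1{\la+\tau}-\frac1{\la+\tau\rho}&\le-\frac{\tau s}{(\la+\tau)^2}-\frac{\tau^2s^2}{(\la+\tau)^3},\\
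\frac2{1-\tau}-\frac2{1-\tau\rho}&=\frac{2\tau s}{(1-\tau)(1-\tau+\tau s)},\\
\sigma u\big(\sigma(1-\tau\rho)\big)-\sigma u\big(\sigma(1-\tau)\big)&\le6B\tau s .
\end{align*}
The first line is a truncated geometric series, and the third is \eqref{eq:u}. Multiplying by $1-\tau$ and integrating, we obtain
\[
K(\rho)\le-\varphi_d(\al)/\sigma-As-b(\al)s^2+Q(s)+Bs\le0 .
\]
Thus $f(\be)\le f(\al^2)$ on $(0,\al)$, and by continuity on $[0,\al]$.
\end{proof}

\section{Below the first moment bound}\label{sec:fm}

In this section we eliminate $d$ from the triple in Lemma~\ref{lem:reduction}. For $t\in(0,1/2)$ let
\[
\la_t=\frac t{1-t},\qquad \ell_t=\log\frac et,\qquad \bar d_t=\frac{2\ell_t}{\la_t},\qquad
g(t)=\frac2e\Big(1+\la_t+\frac1{\ell_t}\Big)\sqrt{\frac{\log\bar d_t}{\ell_t}} .
\]

\begin{claim}\label{cl:g}
On $(0,1/3]$ we have $\log\bar d_t\ge\ell_t$, and $g$ is increasing.
\end{claim}

\begin{proof}
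The first assertion is equivalent to $2(1-t)\ell_t\ge e$. This holds at $t=1/3$, hence for smaller $t$. For the second, use $\ell=\ell_t$ as the variable and put $P=1+\la_t+1/\ell\le2$. Then $\mathrm d\la_t/\mathrm d\ell=-\la_t(1+\la_t)$ and $\mathrm d\log\bar d_t/\mathrm d\ell=P$. Therefore
\[
\frac{\mathrm d}{\mathrm d\ell}\log g^2
=-\frac2P\Big(\la_t(1+\la_t)+\frac1{\ell^2}\Big)+\frac P{\log\bar d_t}-\frac1\ell
\le-\la_t-\frac1{\ell^2}+\frac{P-1}\ell<0 .\qedhere
\]
\end{proof}

\begin{claim}\label{cl:fm}
The function $\psi(t)=\varphi_d(t)/t$ satisfies
\begin{equation}\label{eq:psi}
-\psi'(t)\ge\frac d{2(1-t)^2}+\frac1t
\end{equation}
and has a unique root $x=\alfm_d$ in $(0,1/2)$. Moreover, $d\le\bar d_x$ and $x<0.93/\sqrt d$.
\end{claim}

\begin{proof}
Differentiation gives $-t^2\psi'(t)=-\frac d2\log(1-\la_t^2)-\log(1-t)$, which implies \eqref{eq:psi}. Also $\psi(0+)=\infty$ and $\psi(1/2)=-(d-2)\log2<0$.

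Let $H=h(x)+h(1-x)$. The equation $\varphi_d(x)=0$ says that
\[
H=\frac d2\big(2h(1-x)-h(1-2x)\big)=\frac d2\sum_{k\ge2}\frac{2^k-2}{k(k-1)}\,x^k\ge\frac d2\cdot\frac{x^2}{1-x}.
\]
Since $H\le x\ell_x$, we get $d\le\bar d_x$. The tangent to the binary entropy at $3/10$ gives $H\le\log\frac{10}3-(1-x)\log\frac73$. Hence
\[
dx^2\le2(1-x)H\le\frac{\log^2(10/3)}{2\log(7/3)}<0.86<0.93^2 .\qedhere
\]
\end{proof}

For $0<\al\le1/5$ we define
\begin{equation}\label{eq:omega}
y=\frac{\al}{1-4\al/5},\qquad
\omega(\al)=(1+\la)^2\sqrt{\la_y}\;g(y),\qquad
a(\al)=\log\frac1\la-2+\la L .
\end{equation}
Note that $\al<y<1/3$ and $\la_y=\la/(1-4\la/5)$.

\begin{lemma}\label{lem:coeff}
Let $d\ge3$ and $\al=\alfm_d-\eps_d$. Then $\al<1/5$. If $\al>0$, then
\[
\varphi_d(\al)/\sigma\ge\omega(\al)\qquad\text{and}\qquad A-B\ge a(\al).
\]
\end{lemma}

\begin{proof}
Write $x=\alfm_d$. Both $\eps_d$ and $d\eps_d$ are decreasing functions of the real variable $d\ge3$.

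\emph{Step 1: $\al<1/5$.} For $d\le7$ we have $(\log d)/d\ge(\log7)/7$, so $\sqrt d\,\eps_d\ge1.09/\sqrt d$. For $d\ge8$ we have $\sqrt d\,\eps_d\ge3/d$. By the inequality of arithmetic and geometric means, $\sqrt d/5+\sqrt d\,\eps_d$ is at least $2\sqrt{1.09/5}$ in the first case and at least $3\sqrt[3]{3/100}$ in the second. Both numbers exceed $0.93$, so $x<1/5+\eps_d$ by Claim~\ref{cl:fm}.

\emph{Step 2: $x\ge y$.} Assume $\al>0$ from now on. As $y<1/3$, we may suppose that $x\le1/3$. Then $d\le\bar d_x$ and $\log\bar d_x\ge\ell_x$ give $\eps_d\ge\frac2e\la_x^{3/2}/\ell_x$. That is,
\[
\frac{x^2}{\eps_d}\le\frac e2\cdot x^{1/3}\ell_x\cdot x^{1/6}(1-x)^{3/2}.
\]
The last two factors are largest at $x=e^{-2}$ and $x=1/10$, where they are less than $1.55$ and $0.59$, respectively. So $x^2/\eps_d<5/4$, and $1/\al-1/x=\eps_d/(\al x)>4/5$. This means that $x>y$. In particular, $d\le\bar d_x\le\bar d_y$.

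\emph{Step 3: the first bound.} Integrate \eqref{eq:psi} over $[\al,x]$, and use $1/x=(1+\la_x)/\la_x\ge\frac d2(1+\la_x)/\ell_x$, which follows from $d\le\bar d_x$. Since $x\ge y\ge\al$, we get
\[
\psi(\al)\ge\frac{d\eps_d}2(1+\la_x)\Big(1+\la+\frac1{\ell_x}\Big)
\ge\frac{d\eps_d}2(1+\la)\Big(1+\la_y+\frac1{\ell_y}\Big).
\]
From $d\le\bar d_y$ we have $d\eps_d/2\ge\frac2e\sqrt{\la_y(\log\bar d_y)/\ell_y}$. Hence $\varphi_d(\al)/\sigma=(1+\la)\psi(\al)\ge\omega(\al)$.

\emph{Step 4: the second bound.} Using $d\le\bar d_y$ and $\la\le1/4$,
\[
B\le\la\ell_y\,\frac{1-4\la/5}{(1-\la^2)^2}\le\la\ell_y\le\la\Big(1+L-\frac{4\al}5\Big).
\]
Since $L\ge\log(1/\la)+\la-\la^2/2$ and $4\al/5\ge\la/2$, it follows that
\[
A-B\ge L-2+\la L-\la+\frac{4\al\la}5\ge a(\al).\qedhere
\]
\end{proof}

\section{Proof of the main bound}\label{sec:proof}

What remains is a statement about three explicit functions of $\al$, defined in \eqref{eq:b} and \eqref{eq:omega}.

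\begin{lemma}\label{lem:admissible}
The triple $\big(\omega(\al),a(\al),b(\al)\big)$ is admissible for every $0<\al\le1/5$.
\end{lemma}

\begin{proof}
Let $\al_0=1/20000$.

\emph{The case $\al\le\al_0$.} Put $\ell=\ell_\al$ and $\mu=(1+1/\ell)\sqrt\la/e$. Then $\omega(\al)\ge2\mu$ by Claim~\ref{cl:g}, and $b(\al)>0$. By Claim~\ref{cl:tangent}(a), it suffices to show that $Q'(\mu)\le a(\al)$.

The quantity $\mu(\ell+1)^2$ is increasing in $\al$ on $(0,\al_0]$, as its logarithmic derivative in $\ell$ is less than $3/(\ell+1)-1/2<0$. At $\al_0$ it is less than $0.41$. In particular $\mu<0.01$, and so $(1+\mu)/(1-\mu)^3\le1+4.5\mu$. Let $\Lambda=\log(1/\mu)\le(\ell+1)/2$. Then
\[
9\mu\Lambda\le\frac2{\ell+1}\le2\log\Big(1+\frac1\ell\Big),
\]
and \eqref{eq:Q} gives
\[
Q'(\mu)\le2\Lambda-4+9\mu\Lambda\le2\Lambda-4+2\log\Big(1+\frac1\ell\Big)=\log\frac1\la-2\le a(\al).
\]

\emph{The case $\al_0\le\al\le1/5$.} The function $b$ is decreasing by its integral formula. The function $a$ is decreasing because $\mathrm da/\mathrm d\la<L-1/\la<0$. On the other hand,
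\[
V(\al):=\omega(\al)\,e^{a(\al)/2}=\frac{(1+\la)^2}{e\sqrt{1-4\la/5}}\;g(y)\;e^{\la L/2}
\]
is increasing, by Claim~\ref{cl:g} and because $\la L=\la\log(1+1/\la)$ is increasing.

Take the points $\al_0<\al_1<\dots<\al_{10}=1/5$ and the numbers $\mu_i$ listed in Table~\ref{tab}. Put $a_i=a(\al_i)$ and $b_i=b(\al_i)$. Let $W_i$ be given by \eqref{eq:W} with $(\mu,a,b)=(\mu_i,a_i,b_i)$, so that $(W_i,a_i,b_i)$ is admissible, and put $U_i=W_ie^{a_i/2}$. The table shows that $b_i(2+3W_i)\le10$ and
\begin{equation}\label{eq:ten}
U_i\le V(\al_{i-1})\qquad(i=1,\dots,10).
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{r||r|c|r|r|r||r|r}
$i$ & $1/\al_i$ & $\mu_i$ & $a_i$ & $b_i$ & $W_i$ & $U_i\le$ & $V(\al_i)\ge$\\ \hline
0 & 20000 & & & & & & 0.322\\
1 & 160 & $1/26$ & 3.101 & 2.668 & 0.0679 & 0.321 & 0.364\\
2 & 50 & $1/12$ & 1.972 & 1.642 & 0.1354 & 0.363 & 0.406\\
3 & 28 & $1/8$ & 1.419 & 1.185 & 0.1978 & 0.403 & 0.448\\
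4 & 18 & $0.19$ & 1.003 & 0.873 & 0.2706 & 0.447 & 0.501\\
5 & 13 & $1/4$ & 0.699 & 0.668 & 0.3511 & 0.498 & 0.561\\
6 & 10 & $1/3$ & 0.453 & 0.520 & 0.4428 & 0.556 & 0.632\\
7 & 8 & $1/2$ & 0.243 & 0.408 & 0.5492 & 0.621 & 0.718\\
8 & 6.5 & $2/3$ & 0.045 & 0.316 & 0.6957 & 0.712 & 0.832\\
9 & 5.5 & $1$ & $-0.117$ & 0.250 & 0.8693 & 0.820 & 0.962\\
10 & 5 & $1$ & $-0.211$ & 0.217 & 1.0092 & 0.909 &
\end{tabular}
\medskip
\caption{The comparisons \eqref{eq:ten}. The values $\al_i$ and $\mu_i$ are exact, and every other entry is a direct substitution into a closed formula. The columns $a_i,b_i,W_i$ are rounded to the nearest digit, $U_i$ is rounded up and $V(\al_i)$ is rounded down.}
\label{tab}
\end{table}

Now let $\al_{i-1}\le\al\le\al_i$ and $\theta=e^{(a_i-a(\al))/2}\le1$. By Lemma~\ref{lem:scaling}, the triple $(\theta W_i,a(\al),b_i)$ is admissible. Finally $b(\al)\ge b_i$, and by \eqref{eq:ten}
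\[
\omega(\al)=V(\al)\,e^{-a(\al)/2}\ge U_i\,e^{-a(\al)/2}=\theta W_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities $\alsm_d\le\alstar_d\le\alfm_d$ were proved in Section~\ref{sec:counting}. Let $\al=\alfm_d-\eps_d$. If $\al>0$, then Lemmas~\ref{lem:coeff} and~\ref{lem:admissible} show that the triple in Lemma~\ref{lem:reduction} is admissible. So \eqref{eq:cond} holds at $\al$, and $\alsm_d\ge\al$.

If $\al\le0$, we only need \eqref{eq:cond} to hold at some positive density. For fixed $d$, the first two entries of the triple in Lemma~\ref{lem:reduction} tend to infinity as the density tends to $0$. So the triple is eventually admissible, by Claim~\ref{cl:tangent}(a) with $\mu=1$.
\end{proof}

\end{document}
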